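\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\frob}[1]{\left\|#1\right\|_{\mathrm F}}
\DeclareMathOperator{\EE}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Low Rank Matrix-valued Chernoff Bounds\\ from the Cauchy--Schwarz Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the low rank matrix-valued Chernoff bound of Magen and Zouzias. Let $M$ be a random symmetric matrix of rank at most $t$, with $\norm{M}\le\gamma$ and $\norm{\EE M^2}\le\gamma$. The bound says that $t=\Omega(\gamma\log(\gamma/\eps^2)/\eps^2)$ independent copies of $M$ satisfy
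\[
\Big\|\frac1t\sum_{i=1}^tM_i-\EE M\Big\|\le\eps
\]
with probability $1-1/\mathrm{poly}(t)$, in any dimension. Earlier proofs rest on the non-commutative Khintchine inequality, the Golden--Thompson inequality or Lieb's concavity theorem. Ours consists of one application of Cauchy--Schwarz and a one-line recursion.

The original statement has $\norm{\EE M}\le1$ in place of the second moment condition. For positive semi-definite samples this implies our hypothesis. For indefinite samples that statement is false, and our proof gives the optimal sample size in its place. We also give a short proof of the accompanying matrix multiplication theorem, whose sampling probabilities need a related correction.
\end{abstract}

\section{Introduction}\label{sec:intro}

Randomized algorithms in linear algebra often replace a large matrix by the average of a few simple random matrices. To analyze such an algorithm one must know how many samples bring the average close to its mean in the spectral norm. The matrix-valued Chernoff bound of Ahlswede and Winter~\cite{AW02} gives an answer that grows with the logarithm of the dimension. Rudelson and Vershynin~\cite{RV07} removed the dimension for samples of the form $xx^\top$, and Magen and Zouzias~\cite[Theorem~1.1]{MZ11} did so for samples whose rank may be as large as their number. We prove the latter theorem in the following form.

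\begin{theorem}\label{thm:main}
Let $0<\eps<1$ and $\gamma>0$. Let $M_1,\dots,M_t$ be independent copies of a random real symmetric matrix $M$ which, almost surely, has norm at most $\gamma$ and rank at most $r$. If $\nu\ge\max\{\gamma,\norm{\EE M^2}\}$, then
\begin{equation}\label{eq:main}
\Prob{\Big\|\frac1t\sum_{i=1}^tM_i-\EE M\Big\|>\eps}\le2(1+r\gamma)\exp\Big(-\frac{\eps^2t}{4\nu}\Big).
\end{equation}
Moreover, for any $c>0$ and $C=8(c+3)$, this probability is at most $t^{-c}$ whenever $r\le t$ and $t\ge(C\nu/\eps^2)\log(C\nu/\eps^2)$.
\end{theorem}

Since $M^2\preceq\gamma|M|$, one may take $\nu=\gamma$ whenever $\norm{\EE|M|}\le1$, and in particular whenever $M\succeq0$ and $\norm{\EE M}\le1$. The sample size, the rank condition and the failure probability are then those of~\cite{MZ11}.

\begin{remark}[The original statement, and optimality]\label{rem:original}
The statement printed in~\cite{MZ11} claims this sample size for every symmetric $M$ with $\norm{\EE M}\le1$. This fails already for the scalar $M=\pm\gamma$, which needs order $\gamma^2/\eps^2$ samples. The proof there applies the semi-definite case to the positive and negative parts of $M$, so it requires each part to have a mean of norm at most one. Under that assumption we may take $\nu=2\gamma$, so Theorem~\ref{thm:main} covers every case that the original proof does. Under the printed hypotheses alone, with $\gamma\ge1$, we may take $\nu=\gamma^2$, and the resulting sample size is optimal up to a constant factor. The Appendix gives the details.
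\end{remark}

Several proofs of bounds like~\eqref{eq:main} are known; see Table~\ref{tab:proofs}. Oliveira~\cite{Oli10} simplified the rank one case by using the Golden--Thompson inequality. Hsu, Kakade and Zhang~\cite{HKZ12}, Minsker~\cite{Min17} and Tropp~\cite[Chapter~7]{Tro15} derived intrinsic dimension inequalities from Lieb's concavity theorem. The most streamlined argument of this kind that we know is due to Martinez-Taboada and Ramdas~\cite{MR26}. These inequalities are more general than~\eqref{eq:main} and can give better constants; our contribution is the proof. Elementary treatments of matrix concentration appear in~\cite{MJCFT14,Tro16}, through exchangeable pairs and through symmetrization with a direct proof of the Khintchine inequality, respectively. Their spectral norm bounds involve the ambient dimension.

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{3.6cm}|p{4.1cm}|p{6.7cm}|}
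\hline
\emph{Proof} & \emph{Matrix theorem invoked} & \emph{Further steps before Markov's inequality}\\ \hline\hline
\cite{MZ11} & Non-commutative Khintchine & Splitting into semi-definite parts, symmetrization, self-bounding of moments\\ \hline
\cite{Oli10} (rank one) & Golden--Thompson & Symmetrization, a bound for Rademacher series, self-bounding of exponential moments\\ \hline
\cite{HKZ12,Min17}, \cite{Tro15,MR26} & Lieb's concavity theorem & Iteration of Jensen's inequality, estimates for $\log\EE e^{\theta X}$, a trace estimate\\ \hline
This paper & None & Cauchy--Schwarz, a scalar recursion\\ \hline
\end{tabular}
\caption{Proofs of dimension-free matrix-valued Chernoff bounds.}\label{tab:proofs}
\end{table}

As in~\cite{AW02}, we add the samples one at a time and follow a trace exponential. The only tool we need is a matrix version of $e^x\le1+x+x^2$.

\begin{lemma}\label{lem:step}
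If $S$ and $X$ are real symmetric matrices and $\norm{X}\le1$, then
\[
\tr e^{S+X}\le\tr\big((I+X+X^2)e^S\big).
\]
\end{lemma}

This lemma is usually deduced from the Golden--Thompson inequality. The obstacle to a direct proof is that a mean value estimate leaves an error term $\tr(X^2e^{S+X})$, in which the increment and the exponential are not independent. We estimate $e^{S+X}-e^S$ against $X+X^2$ instead of $X$. The unwanted term then appears on both sides and cancels. Our second observation is that, by the lemma, each sample increases the expected potential $d+\tr(\cosh S-I)$ by at most a fixed factor, for a suitable constant $d$.

We have not found these two steps in the literature, but their ingredients are known. The mean value estimate~\eqref{eq:cs}, which we prove in full, is an instance of a trace inequality of Paulin, Mackey and Tropp~\cite{PMT16}; see also~\cite{MJCFT14}. The potential and the way it enters Markov's inequality appear in~\cite{MR26}, and the idea of subtracting the identity goes back to~\cite{HKZ12,Min17}.

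Section~\ref{sec:proof-main} contains the whole proof of Lemma~\ref{lem:step} and Theorem~\ref{thm:main}. Sections~\ref{sec:app} and~\ref{sec:proof-mult} treat the main application in~\cite{MZ11}, approximate matrix multiplication.

\section{Preliminaries and Definitions}

We write $\norm{\cdot}$ for the Euclidean and spectral norms, $\frob{\cdot}$ for the Frobenius norm, and $A_{(i)}$ for the $i$th row of $A$. The \emph{stable rank} of $A\ne0$ is $\frob{A}^2/\norm{A}^2$. Logarithms are natural. Functions of a symmetric matrix, such as $e^S$, $\cosh S$ and $|S|$, act on its eigenvalues. The relation $P\preceq Q$ means that $Q-P$ is positive semi-definite. It implies $\tr(PH)\le\tr(QH)$ for every $H\succeq0$.

For symmetric $Y,Z$ and orthonormal bases $(u_i)$ and $(w_j)$, Parseval's identity gives
\begin{equation}\label{eq:parseval}
\tr(YZ)=\sum_i(Yu_i)^\top(Zu_i)=\sum_{i,j}(u_i^\top Yw_j)(u_i^\top Zw_j).
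\end{equation}
Differentiating the power series and cycling the trace gives $\frac{d}{ds}\tr e^{S+sX}=\tr(Xe^{S+sX})$. Finally, the trapezoid rule overestimates the integral of a convex function, so
\begin{equation}\label{eq:trapezoid}
|e^b-e^a|\le\frac{e^a+e^b}{2}\,|b-a|\qquad(a,b\in\RR).
\end{equation}

\section{Application to Matrix Multiplication}\label{sec:app}

The goal is to approximate $A^\top B$ by the product $\widetilde A^\top\widetilde B$ of two sketches with $t$ rows each. The next theorem corresponds, part by part, to~\cite[Theorem~3.2]{MZ11}.

\begin{theorem}\label{thm:mult}
Let $0<\eps<1/2$. Suppose that the nonzero matrices $A\in\RR^{n\times m}$ and $B\in\RR^{n\times p}$ have rank at most $r$ and stable rank at most $\widetilde r$. Write $D=\widetilde A^\top\widetilde B-A^\top B$.
\begin{enumerate}[(i)]
\item Let $\widetilde A=RA$ and $\widetilde B=RB$, where $R\in\RR^{t\times n}$ has independent entries uniform on $\{\pm1/\sqrt t\}$.
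\begin{enumerate}[(a)]
\item With probability at least $1-256\exp(2r-\eps^2t/486)$, we have $|x^\top Dy|\le\eps\norm{Ax}\norm{By}$ for all $x\in\RR^m$ and $y\in\RR^p$.
\item With probability at least $1-256\exp(2\widetilde r-\eps^2t/486)$, we have $\norm{D}\le\eps\norm{A}\norm{B}$.
\end{enumerate}
\item Draw $t$ independent indices with probabilities $p_i$ proportional to $\|A_{(i)}\|^2/\norm{A}^2+\|B_{(i)}\|^2/\norm{B}^2$. For each drawn index $i$, give $\widetilde A$ the row $A_{(i)}/\sqrt{tp_i}$ and $\widetilde B$ the row $B_{(i)}/\sqrt{tp_i}$. Then $\norm{D}\le\eps\norm{A}\norm{B}$ with probability at least $1-2(1+\widetilde r)\exp(-\eps^2t/(16\widetilde r))$.
\end{enumerate}
\end{theorem}

The sample sizes in~\cite{MZ11} are $\Omega(r/\eps^2)$, $\Omega(\widetilde r/\eps^4)$ and $\Omega(\widetilde r\log(\widetilde r/\eps^2)/\eps^2)$. Substituting them gives the failure probabilities stated there, namely $e^{-\Omega(r)}$, $e^{-\Omega(\widetilde r/\eps^2)}$ and $1/\mathrm{poly}(\widetilde r)$. Part~(i.b) also shows that $t=\Omega(\widetilde r/\eps^2)$ suffices, a result of Cohen, Nelson and Woodruff~\cite{CNW16}. We prove it by perturbing the test vectors with Gaussian noise, a device borrowed from PAC-Bayesian arguments such as Zhivotovskiy's~\cite{Zhi24}. No nets, truncation or Talagrand's inequality are needed.

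\begin{remark}\label{rem:sampling}
In~\cite{MZ11}, part~(ii) is stated with $p_i$ proportional to $\|A_{(i)}\|\|B_{(i)}\|$ and is deduced from the false case described in Remark~\ref{rem:original}. The Appendix shows that these probabilities can require order $\widetilde r^{3/2}$ samples. Sampling by sums of squared row norms is known to avoid this loss; see~\cite{Hsu14} and~\cite[Section~6.4]{Tro15}.
\end{remark}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main} (Low Rank Chernoff Bound)}\label{sec:proof-main}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Put $T=S+X$ and $Y=X+X^2=(I+X)X$, so that $\norm{Yz}\le2\norm{Xz}$ for every vector $z$. Choose orthonormal eigenbases with $Su_i=a_iu_i$ and $Tw_j=b_jw_j$. Then
\[
u_i^\top Xw_j=(b_j-a_i)\,u_i^\top w_j,\qquad u_i^\top(e^T-e^S)w_j=(e^{b_j}-e^{a_i})\,u_i^\top w_j.
\]
Hence, by~\eqref{eq:parseval} and~\eqref{eq:trapezoid},
\begin{align}
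\tr\big((X+X^2)(e^T-e^S)\big)
&\le\sum_{i,j}\frac{e^{a_i}+e^{b_j}}2\,|u_i^\top Yw_j|\,|u_i^\top Xw_j|\notag\\
&\le\sum_ie^{a_i}\norm{Xu_i}^2+\sum_je^{b_j}\norm{Xw_j}^2
=\tr(X^2e^S)+\tr(X^2e^T).\label{eq:cs}
\end{align}
The second inequality is Cauchy--Schwarz: $\sum_j|u_i^\top Yw_j||u_i^\top Xw_j|\le\norm{Yu_i}\norm{Xu_i}\le2\norm{Xu_i}^2$, and likewise for the sum over $i$ with $j$ fixed. The term $\tr(X^2e^T)$ cancels, leaving
\[
\tr(Xe^{S+X})\le\tr\big((X+2X^2)e^S\big).
\]
Apply this with $sX$ in place of $X$, where $0<s\le1$, and divide by $s$ to get
\[
\frac{d}{ds}\tr e^{S+sX}=\tr(Xe^{S+sX})\le\tr\big((X+2sX^2)e^S\big).
\]
Integrating over $s$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\theta=\eps/(2\nu)$, $v=\theta^2\nu=\eps^2/(4\nu)$ and $d=1+r\gamma$. The matrices $X_k=\theta(M_k-\EE M)$ have mean zero and norm at most $2\theta\gamma\le1$. Their second moment is $V=\theta^2(\EE M^2-(\EE M)^2)\preceq\theta^2\EE M^2$. The rank assumption gives $\tr M^2\le r\gamma^2\le\nu d$, so
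\[
V\preceq vI\qquad\text{and}\qquad\tr V\le vd.
\]
Define $\Phi(S)=d+\tr(\cosh S-I)$, and note that $\cosh S-I\succeq0$. For fixed symmetric $S$, average Lemma~\ref{lem:step} over the two pairs $(S,X_k)$ and $(-S,-X_k)$, and take expectations. The linear terms vanish, and we obtain
\begin{equation}\label{eq:recursion}
\EE\Phi(S+X_k)-\Phi(S)\le\tr(V\cosh S)=\tr V+\tr\big(V(\cosh S-I)\big)\le v\,\Phi(S).
\end{equation}
By independence, the sum $S_t=X_1+\dots+X_t$ therefore satisfies $\EE\Phi(S_t)\le(1+v)^t\Phi(0)\le de^{vt}$. The event in~\eqref{eq:main} says that $\norm{S_t}>\theta\eps t=2vt$. Since $d\ge1$, it forces $\Phi(S_t)\ge\cosh\norm{S_t}>e^{2vt}/2$. By Markov's inequality its probability is at most $2de^{-vt}$, which is~\eqref{eq:main}.

It remains to check the sample size. Put $L=\nu/\eps^2$. If $L\le1/2$, the deviation never exceeds $2\gamma\le\eps^2<\eps$. Otherwise $t\ge CL\log(CL)\ge\max\{12,\gamma\}$, so $2d\le2(1+t^2)\le t^3$. Also $\log t\le\log(CL)+t/(CL)\le2t/(CL)$, so $vt=t/(4L)\ge(c+3)\log t$. Thus $2de^{-vt}\le t^{-c}$.
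\end{proof}

\subsection{Proof of Theorem~\ref{thm:mult} (Matrix Multiplication)}\label{sec:proof-mult}

Rescale so that $\norm{A}=\norm{B}=1$. Then $\frob{A}^2,\frob{B}^2\le\widetilde r$.

\paragraph{Random Projections -- Part (i).}
We use the tail bound for a single vector~\cite{Ach03}: for fixed $z\in\RR^n$ and $0<\eta\le1/2$,
\[
\Prob{\big|\norm{Rz}^2-\norm{z}^2\big|>\eta\norm{z}^2}\le2e^{-\eta^2t/6}.
\]
Set $\eta=\eps/9$, and call a pair $(g,h)\in\RR^m\times\RR^p$ \emph{bad} if $|g^\top Dh|>\eta\norm{Ag}\norm{Bh}$. A pair with $Ag=0$ or $Bh=0$ is never bad. For any other fixed pair, apply the tail bound to the two vectors $Ag/\norm{Ag}\pm Bh/\norm{Bh}$. By polarization, the pair is bad with probability at most $4e^{-\eta^2t/6}$. The standard Gaussian measure $\mu(R)$ of the set of bad pairs thus satisfies $\EE\mu(R)\le4e^{-\eps^2t/486}$.

Now fix $R$ with $\norm{D}>\eps$, and choose $x,y$ of norm $\sqrt{\widetilde r}$ with $x^\top Dy>\eps\widetilde r$. Let $(g,h)$ be standard Gaussian. Since $\EE\norm{Ag}^2,\EE\norm{Bh}^2\le\widetilde r$, with probability at least $1/2$ both $\norm{Ag}$ and $\norm{Bh}$ are at most $2\sqrt{\widetilde r}$. In that case $\norm{A(g\pm x)},\norm{B(h\pm y)}\le3\sqrt{\widetilde r}$, whereas
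\[
\frac14\sum_{a,b\in\{\pm1\}}ab\,(g+ax)^\top D(h+by)=x^\top Dy>9\eta\widetilde r.
\]
So one of these four pairs is bad. Hence, for some fixed signs $a,b$, the pair $(g+ax,h+by)$ is bad with probability at least $1/8$. The density of this pair with respect to the standard Gaussian measure has second moment $e^{\norm{x}^2+\norm{y}^2}=e^{2\widetilde r}$. Cauchy--Schwarz now gives $\mu(R)\ge e^{-2\widetilde r}/64$, and Markov's inequality for $\mu(R)$ proves~(b).

For~(a), apply~(b) to two matrices whose columns are orthonormal bases of the column spaces of $A$ and $B$. These have norm one and stable rank at most $r$.

\paragraph{Row Sampling -- Part (ii).}
Let $W=[A\ \ B]/\sqrt2$. Then $\norm{W}\le1$, $\frob{W}^2\le\widetilde r$ and $p_i=\|W_{(i)}\|^2/\frob{W}^2$. Let $M=W_{(i)}^\top W_{(i)}/p_i$ with probability $p_i$. This matrix is positive semi-definite and has rank one, norm at most $\widetilde r$ and mean $W^\top W$. The upper right block of $\frac1t\sum_kM_k-\EE M$ is $D/2$. Theorem~\ref{thm:main}, with rank one, $\gamma=\nu=\widetilde r$ and accuracy $\eps/2$, completes the proof.\qed

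\section*{Appendix}

We show here that the two corrections to the statements of~\cite{MZ11} are necessary. The proofs above do not use this material.

\subsection*{Indefinite Samples (Remark~\ref{rem:original})}

Let $M=\pm\gamma$ with equal probability. This $1\times1$ matrix has rank one and mean zero, so it meets the printed hypotheses. A sum of $t$ random signs takes any given value with probability at most $t^{-1/2}$, and at most $1+\eps t/\gamma$ of its values lie in $[-\eps t/\gamma,\eps t/\gamma]$. Therefore
\[
\Prob{\Big|\frac1t\sum_{i=1}^tM_i\Big|\le\eps}\le\frac1{\sqrt t}+\frac{\eps\sqrt t}{\gamma}.
\]
For fixed $\eps$ and $t=\Theta(\gamma\log\gamma)$, this tends to zero as $\gamma\to\infty$. The printed statement would have it tend to one.

For optimality, let $M$ be $\gamma$ times a $t\times t$ diagonal matrix of independent signs, an example also discussed in~\cite{MZ11}. It has mean zero and rank $t$. By Stirling's formula, a sum of $t$ signs exceeds $\sqrt{t\log t}$ with probability $t^{-1/2-o(1)}$. The diagonal holds $t$ independent such sums, so the sample mean has norm greater than $\gamma\sqrt{(\log t)/t}$ with probability tending to one. For large $t$, accuracy $\eps$ thus requires $t/\log t\ge\gamma^2/\eps^2$, and hence $t\ge(\gamma^2/\eps^2)\log(\gamma^2/\eps^2)$. This matches Theorem~\ref{thm:main} with $\nu=\gamma^2$.

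\subsection*{Sampling by Products of Row Norms (Remark~\ref{rem:sampling})}

Let $\mathbf1\in\RR^k$ be the all-ones column, and take
\[
A=\begin{bmatrix}I_k&0\\0&k^{-1/2}\mathbf1\end{bmatrix}\in\RR^{2k\times(k+1)},\qquad B=I_{2k}.
\]
Both matrices have norm one and stable rank at most $\widetilde r=2k$. If $p_i$ is proportional to $\|A_{(i)}\|\|B_{(i)}\|$, the indices $i>k$ have total probability at most $k^{-1/2}$. Each of them that is never drawn leaves an entry $-k^{-1/2}$ in the last row of $D$. So $\norm{D}\le1/2$ requires at least $3k/4$ draws among these indices. By Markov's inequality this has probability at most $4t/(3k^{3/2})$. A constant success probability therefore requires $t=\Omega(\widetilde r^{3/2})$.

\end{document}
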